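\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title{Centro-affine hypersurface immersions with symmetric metric or special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hildebrand classified the proper affine hyperspheres with parallel cubic form by means of semi-simple Jordan algebras. We extend this classification, in every dimension and signature, to the proper affine hyperspheres whose metric is locally symmetric, with no assumption on the cubic form. They are the Calabi products of Hildebrand's hyperspheres and of real or complex space forms with vanishing Pick invariant. If the metric is only semi-symmetric, the same holds on an open dense set, with two-dimensional affine spheres as additional factors. We also show that a semi-parallel cubic form on a proper affine hypersphere is parallel. In the locally strongly convex case we determine all holonomy groups: a proper affine hypersphere is a Calabi product, or belongs to a symmetric cone, or has the full special orthogonal group as its restricted holonomy group. For general locally strongly convex centro-affine hypersurfaces, the unitary groups are the only further irreducible holonomy groups, and they do occur.
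\end{abstract}

\section{Introduction}

A non-degenerate centro-affine hypersurface is determined by its metric $h$ and its cubic form $C$. Let $\hat\nabla$ be the Levi-Civita connection of $h$ and $R$ its curvature tensor. The condition $\hat\nabla C=0$ is by now well understood. The locally strongly convex affine hyperspheres satisfying it were classified in \cite{HLV11}. Hildebrand \cite{Hil} related it to Jordan algebras, and showed that in any signature the proper affine hyperspheres with $\hat\nabla C=0$ are the Calabi products of explicit hyperspheres attached to the simple real Jordan algebras. Convex centro-affine hypersurfaces and graph immersions with $\hat\nabla C=0$ were treated afterwards in \cite{CHM} and \cite{Hil2}, respectively.

One way to relax the condition is to keep only its integrability condition $R\cdot C=0$, where the operators $R(X,Y)$ act as derivations. The cubic form is then called \emph{semi-parallel}. Convex Blaschke immersions with this property were studied in \cite{LXX,XL} under additional hypotheses, such as constant scalar curvature or conformal flatness.

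Another way is to keep only the intrinsic consequence $\hat\nabla R=0$. Affine hyperspheres of constant curvature were classified in \cite{VLS} in the convex case, and in \cite{Vr} in any signature if the Pick invariant is non-zero. Convex hyperspheres isometric to a product of two space forms were classified in \cite{CHMV}, which also settles the convex case of $\hat\nabla R=0$ in dimensions $3$ and $4$. General Riemannian symmetric spaces were considered in \cite{LZ}, under the assumption that $C$ is invariant under the group of the symmetric space. For homogeneous convex cones it is known that a symmetric canonical metric forces self-duality \cite{Shima,Tsuji}.

By the Gauss equation, both relaxed conditions imply that the metric is \emph{semi-symmetric}, $R\cdot R=0$. Our first main result describes the proper affine hyperspheres satisfying any of these three conditions, in all dimensions and signatures (Theorem \ref{main}). The condition $R\cdot C=0$ gives exactly the hyperspheres of \cite{Hil}. The condition $\hat\nabla R=0$ admits one more kind of Calabi factor, namely real or complex hyperspheres of constant curvature with vanishing Pick invariant. The condition $R\cdot R=0$ admits in addition arbitrary real or complex affine spheres of dimension two. In particular, \emph{a locally strongly convex affine hypersphere has parallel cubic form if and only if its metric is locally symmetric} (Corollaries \ref{convex} and \ref{improper}). If the Ricci tensor is non-degenerate, then one need not even assume that the hypersurface is a hypersphere (Theorem \ref{no_nullity}).

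For definite metrics we can dispense with symmetry as well. Our second main result is a version of Berger's holonomy theorem. If a locally strongly convex centro-affine hypersurface of dimension $m$ has irreducible restricted holonomy group, then this group is $SO(m)$ or $U(m/2)$, or else the hypersurface is the affine hypersphere of an irreducible symmetric cone (Theorem \ref{berger}). All these cases occur. For proper affine hyperspheres the group $U(m/2)$, $m\ge4$, is excluded, and the de Rham decomposition of the metric always comes from a Calabi product (Theorem \ref{berger_sphere}). Earlier characterizations of Calabi products \cite{HLV08,XLi} impose conditions on the cubic form. We do not solve the problem, recorded in \cite{CHMV}, of classifying the convex Einstein hyperspheres. Our results reduce it to the case of holonomy $SO(m)$.

We use the algebra which \cite{Hil} attaches to each point of the hypersurface, but we can no longer assume that it is a Jordan algebra. Several other ingredients are known. The cyclic identity \eqref{cyclic} is the ``Tsinghua principle'' of \cite{ALVW,CHMV}. The vanishing of the Pontryagin forms of Hessian metrics is due to Amari and Armstrong \cite{AA}. Restricting tensors to flats goes back to Simons \cite{Simons}, and Lemma \ref{kaehler} is a pointwise form of the argument of Siu and Sampson \cite{Siu,Sampson}.

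Section \ref{sec_desc} fixes the notation. Section \ref{sec_alg} contains the algebraic part of the proofs, and Section \ref{sec_imm} the part which uses the Codazzi equation. The classification theorems are proved in Section \ref{sec_class}, which closes with examples showing their sharpness. Section \ref{sec_other} deals with Hessian metrics and improper hyperspheres.

\section{Centro-affine immersions and their potentials}\label{sec_desc}

In this section we recall the framework of \cite[Sections 2, 4]{Hil}. Hypersurfaces are connected, immersed and non-degenerate. They are smooth and real unless stated otherwise. We shall also meet holomorphic hypersurfaces, for which the same formulas hold, so we let $\KK$ be $\RR$ or $\CC$.

Let $M$ be a centro-affine hypersurface in $\KK^n$, of dimension $m=n-1$. We take the position vector $e$ as transversal field, so that $h$ is positive definite for convex hypersurfaces of hyperbolic type. This sign is opposite to that of \cite{Hil}. Let $\nabla$ be the induced connection and $K=\nabla-\hat\nabla$. Then $C(X,Y,Z)=-2h(K_XY,Z)$.

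Locally $M$ is the zero set of a function $F$ with $F'(e)=1$, its \emph{potential}. The Hessian metric $\gamma=-F''$ is the product metric $dF^2+h$. Let $D$ be the flat connection of $\KK^n$ and $\hat D$ the Levi-Civita connection of $\gamma$. The tensor $L=D-\hat D$ defines a commutative product $x\bullet y=L_xy$ on each tangent space $A$ of $\KK^n$, with $\gamma(x\bullet y,z)=\frac12F'''(x,y,z)$. The vector $e$ is the unit element, $\hat De=0$, and $\gamma(e,\cdot)=F'$. At points of $M$ the space $V=e^\perp$ is the tangent space of $M$, and
\begin{equation}\label{product}
X\bullet Y=K_XY+h(X,Y)e,\qquad X,Y\in V.
\end{equation}
The curvature of $\gamma$ is that of $h$, extended by zero, and we denote it by $R$ too. The skew-adjoint and self-adjoint parts of the flatness condition for $D$ are
\begin{equation}\label{structure}
R(x,y)=-[L_x,L_y],\qquad (\hat D_xL)_y=(\hat D_yL)_x .
\end{equation}
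With $(X\wedge Y)Z=h(Y,Z)X-h(X,Z)Y$ they become the equations of Gauss and Codazzi,
\begin{equation}\label{gauss}
R(X,Y)=-X\wedge Y-[K_X,K_Y],\qquad (\hat\nabla_XK)_Y=(\hat\nabla_YK)_X .
\end{equation}
The tensor $S(z,x,y,w)=\gamma((\hat D_zL)_xy,w)$ is totally symmetric, and it vanishes if and only if $\hat\nabla C=0$.

Until Section \ref{sec_other}, \emph{hypersphere} means proper affine hypersphere centered at the origin. The hypersurface $M$ is a hypersphere if and only if $\tr K_X=0$ for all $X$, that is,
\begin{equation}\label{apolar}
\tr L_x=n\,\gamma(x,e),\qquad x\in A.
\end{equation}
Its Blaschke metric is then a constant multiple of $h$. A point of $\KK\setminus\{0\}$ counts as a hypersphere.

We need two constructions. If $M_i\subset\RR^{n_i}$, $i=1,\dots,r$, are hyperspheres with potentials $F_i$, and $n=\sum n_i$, then their \emph{Calabi product} is the hypersphere in $\RR^n$ with potential $\sum\frac{n_i}nF_i(x_i)$. We allow $r=1$. Its algebra is the direct sum of the algebras of the factors, and its metric is the product of a flat $\RR^{r-1}$ with the $(M_i,\frac{n_i}nh_i)$.

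If $\Sigma\subset\CC^k$ is a holomorphic hypersphere with potential $G$, then $\operatorname{Re}G$ is the potential of the real hypersurface $\{\exp(it)z\mid t\in\RR,\ z\in\Sigma\}\subset\RR^{2k}$, which we call the \emph{circular extension} of $\Sigma$. Its algebra is that of $\Sigma$ viewed over $\RR$, so it is a hypersphere by \eqref{apolar}.

Each of the conditions $\hat\nabla C=0$, $\hat\nabla R=0$, $R\cdot R=0$ holds for a Calabi product if and only if it holds for all factors, and for a circular extension if and only if it holds for $\Sigma$.

\begin{theorem}[{\cite[Sections 4, 5]{Hil}}]\label{hil}
A hypersphere has parallel cubic form if and only if it is locally a non-zero level surface of the function $\omega(x)=|\det(2L_x^2-L_{x^2})|^{1/2}$ of a real semi-simple Jordan algebra. For this algebra one can take the algebra $A$ at any point of the hypersphere. The hypersphere is the Calabi product of the level surfaces belonging to the simple summands.
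\end{theorem}

The level surfaces belonging to simple algebras are tabulated in \cite[Section 5.5]{Hil}. They include the point, the circle and the central quadrics.

\section{Metrised algebras}\label{sec_alg}

In this section we study the first equation in \eqref{structure} at a single point.

\begin{definition}
A \emph{metrised algebra} is a commutative algebra $A$ of finite dimension $n$ over $\KK$, together with a non-degenerate symmetric bilinear form $\gamma$ such that $\Gamma(x,y,z)=\gamma(x\bullet y,z)$ is totally symmetric. Its \emph{center} $Z(A)$ is the set of $z$ such that $L_z$ commutes with all $L_x$. We call $A$ \emph{unital} if it has a unit element $e$ with $\gamma(e,e)=1$, and we then put $V=e^\perp$. A unital algebra is \emph{central} if $Z(A)=\KK e$, and \emph{apolar} if \eqref{apolar} holds.
\end{definition}

Put $R(x,y)=-[L_x,L_y]$. Since
\[ \gamma(R(x,y)z,w)=\gamma(x\bullet z,y\bullet w)-\gamma(y\bullet z,x\bullet w), \]
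$R$ has the symmetries of a curvature tensor. Let $\fk$ be the span of the operators $R(x,y)$, and write $\fk U$ for the span of the images of a subspace $U$ under these operators. The pair symmetry of $R$ gives
\begin{equation}\label{center}
\fk A=Z(A)^\perp .
\end{equation}

\begin{lemma}\label{identities}
Let $A$ be a metrised algebra.
\begin{itemize}
\item[i)] For all $x,y,z\in A$,
\begin{equation}\label{cyclic}
\sum_{\mathrm{cyc}(x,y,z)}(R(x,y)\cdot\Gamma)(z,\cdot,\cdot)=0 .
\end{equation}
\item[ii)] $A$ is a Jordan algebra if and only if $R\cdot\Gamma=0$.
\item[iii)] The exterior forms $\tr(R\wedge\dots\wedge R)$ vanish.
\item[iv)] The Ricci tensor $\Ric(x,y)=\tr(w\mapsto R(w,x)y)$ equals $\tr L_xL_y-\tr L_{x\bullet y}$.
\end{itemize}
\end{lemma}

\begin{proof}
The summand in \eqref{cyclic} is the bilinear form of the operator $[R(x,y),L_z]-L_{R(x,y)z}$. Hence i) follows from the identities of Jacobi and Bianchi. Next,
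\[ (R(u,v)\cdot\Gamma)(x,x,x)=-3\gamma(R(u,v)x,x^2)=3\gamma([L_x,L_{x^2}]u,v), \]
which gives ii). Viewing $L$ as a matrix of $1$-forms we have $R=-L\wedge L$. The trace of an even exterior power of $L$ changes sign when its first factor is moved to the end, which gives iii). Finally, iv) follows from $R(w,x)y=(L_xL_y-L_{x\bullet y})w$.
\end{proof}

\begin{lemma}\label{indec}
Let $A$ be central. Then $V$ is not an orthogonal direct sum of two non-zero $\fk$-invariant subspaces.
\end{lemma}

\begin{proof}
Suppose that $V=V_1\oplus V_2$ is such a sum. Pair symmetry gives $R(V_1,V_2)=0$, and the Bianchi identity then gives $R(V_2,V_2)V_1=R(V_1,V_1)V_2=0$. Since $\fk A=V$, the images of the operators $R(x,y)$, $x,y\in V_1$, span $V_1$. By the Jacobi identity these operators commute with $L_z$ for all $z\in V_2$. Hence $V_2\bullet V_1\subset V_1$. By symmetry $V_1\bullet V_2\subset V_2$, so $V_1\bullet V_2=0$.

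Take $0\ne x\in V_1$ and $y\in V_2$ with $\gamma(y,y)\neq0$. Then $y^2\perp V_1$, so $y^2\in\gamma(y,y)e+V_2$. This leads to the contradiction
\[ 0=R(y,x)y=x\bullet y^2-y\bullet(x\bullet y)=\gamma(y,y)x.\qedhere \]
\end{proof}

\subsection{Cubic forms on symmetric pairs}

We show that in higher rank the linear condition \eqref{cyclic} already forces the cubic form to be invariant. For the structure theory of symmetric spaces we refer to \cite{Helgason}.

\begin{lemma}\label{cubes}
Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real simple Lie algebra of real rank at least $2$. Let $\mathcal W$ be the space of complex-valued symmetric trilinear forms $T$ on $\fp$ such that
\[ \sum_{\mathrm{cyc}(X,Y,Z)}([X,Y]\cdot T)(Z,\cdot,\cdot)=0,\qquad X,Y,Z\in\fp . \]
Then $\fk\cdot\mathcal W=0$.
\end{lemma}

\begin{proof}
The space $\mathcal W$ is a $\fk$-module. Let $\theta$ be the Cartan involution, $\fa\subset\fp$ a maximal abelian subspace, and $\fg_\alpha$ the restricted root spaces. For $E\in\fg$ put $E^\pm=E\pm\theta E$. If $E\in\fg_\alpha$ and $X\in\fa$, then $[X,E^-]=\alpha(X)E^+$.

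Let $T\in\mathcal W$, let $\alpha$ be a root and $E\in\fg_\alpha$. Insert $Z=E^-$ and $X,Y\in\fa$ with $\alpha(X)=0$, $\alpha(Y)=1$ into the defining relation. Two of the three brackets vanish, and we get $(E^+\cdot T)(X,\cdot,\cdot)=0$ for all $X\in\ker\alpha$. Thus, as a cubic polynomial on $\fa$,
\begin{equation}\label{cube}
(E^+\cdot T)|_\fa\in\CC\,\alpha^3 .
\end{equation}

Let now $\alpha,\beta$ be linearly independent roots, $E_1\in\fg_\alpha$, $E_2\in\fg_\beta$. From the relation $[E_1^+,E_2^+]=[E_1,E_2]^++[E_1,\theta E_2]^+$ we obtain
\[ E_1^+\cdot(E_2^+\cdot T)-E_2^+\cdot(E_1^+\cdot T)=[E_1,E_2]^+\cdot T+[E_1,\theta E_2]^+\cdot T . \]
Since $E_1^+\cdot T$ and $E_2^+\cdot T$ belong to $\mathcal W$, \eqref{cube} applies to all four terms. Their restrictions to $\fa$ are multiples of
\[ \alpha^3,\quad\beta^3,\quad(\alpha+\beta)^3,\quad(\alpha-\beta)^3, \]
respectively. These four cubes are linearly independent. Therefore $([E_1,E_2]^+\cdot T)|_\fa=0$.

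Brackets of this kind span every root space. Indeed, fix a root $\delta$ and write $\fg=\fz\oplus\fn$, where $\fz$ is the sum of the $\fg_\alpha$ with $\alpha\in\RR\delta$, including $\alpha=0$, and $\fn$ is the sum of the others. By the rank assumption $\fn\ne0$. Since $[\fz,\fn]\subset\fn$, the space $\fn+[\fn,\fn]$ is an ideal, and hence equals $\fg$. So $\fg_\delta$ is spanned by the $[\fg_\alpha,\fg_\beta]$ with $\alpha+\beta=\delta$ and $\alpha\notin\RR\delta$, and such $\alpha,\beta$ are independent.

The algebra $\fk$ is spanned by the elements $E^+$, with $E$ a root vector, and by the centralizer of $\fa$ in $\fk$. For $B$ in this centralizer $(B\cdot T)|_\fa=0$ trivially. Hence all elements of the $\fk$-module $\fk\cdot\mathcal W$ vanish on $\fa$, and therefore on all conjugates of $\fa$ under the connected group of $\fk$. These conjugates cover $\fp$.
\end{proof}

\begin{corollary}\label{irred_pair}
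Let $A$ be a metrised algebra and $V\supset\fk A$ a non-degenerate subspace. Suppose that, after complexification, $(V,R)$ is isomorphic to the tangent space of an irreducible Riemannian symmetric space of non-compact type with its $(1,3)$ curvature tensor. Then $R$ has constant curvature on $V$, or $R\cdot\Gamma|_V=0$.
\end{corollary}

\begin{proof}
In rank at least $2$ apply \eqref{cyclic} and Lemma \ref{cubes}. For real hyperbolic space $R$ has constant curvature, because the $\fk$-invariant symmetric bilinear form on $V$ is unique up to a factor. In the remaining cases the compact dual is $\CC P^k$ or $\mathbb HP^k$ with $k\ge2$, or $\mathbb OP^2$. By Lemma \ref{identities} iii) all its Pontryagin forms would vanish. But $p_1(\CC P^k)$, $p_1(\mathbb HP^k)$ and $p_2(\mathbb OP^2)$ are $k+1$, $2(k-1)$ and $6$ times a generator of an infinite cyclic cohomology group, respectively \cite{BH}.
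\end{proof}

\subsection{Algebras with semi-symmetric curvature}

For an indefinite metric, the Lie algebra defined by a semi-symmetric curvature tensor may have a radical. The following lemma will exclude this.

\begin{lemma}\label{radical}
Let $A$ be unital, and let $I\subset V$ be a totally isotropic subspace such that $\fk I=I$ and $R(A,I)A\subset I$. If $A$ is apolar, or if $\Ric$ is non-degenerate on $V$, then $I=0$.
\end{lemma}

\begin{proof}
Let $I^\perp$ be the orthogonal complement of $I$ in $A$. It contains $I$ and $e$. By the symmetries of $R$, the hypotheses imply
\begin{equation}\label{Iperp}
R(I,I^\perp)=0,\qquad R(A,I)I^\perp=0 .
\end{equation}
For $x\in I$ and $u\in A$ the map $w\mapsto R(w,x)u$ takes values in $I$ and vanishes on $I$. Hence $\Ric(x,\cdot)=0$, which settles the case of non-degenerate Ricci tensor.

Assume that $A$ is apolar and $I\neq0$. The second relation in \eqref{Iperp} says that
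\begin{equation}\label{mult}
L_{x\bullet y}=L_xL_y,\qquad x\in I,\ y\in I^\perp .
\end{equation}
Let $\mathcal B=\{y\in A\mid R(y,I^\perp)=0\}$. This space is orthogonal to $\fk I^\perp\supset\fk I=I$, so $I+\KK e\subset\mathcal B\subset I^\perp$. For $x\in I$ and $y\in\mathcal B$ the operator \eqref{mult} commutes with all $L_w$, $w\in I^\perp$. Thus $I\bullet\mathcal B\subset\mathcal B$. Let $\mathcal N$ be the span of the elements
\[ y=L_{x_1}\cdots L_{x_j}e,\qquad j\ge1,\quad x_1,\dots,x_j\in I . \]
By induction on $j$, such an element lies in $\mathcal B$ and satisfies $L_y=L_{x_1}\cdots L_{x_j}$.

For $x\in I$ and $j\geq1$ apolarity now gives
\[ \tr L_x^j=n\gamma(L_x^je,e)=n\gamma(L_x^{j-1}e,x)=0 . \]
So the $L_x$, $x\in I$, are commuting nilpotent operators which preserve $\mathcal N\neq0$. Choose $0\neq z\in\mathcal N$ annihilated by all of them. Then $L_z\mathcal N=0$ and $L_z^2=L_{z^2}=0$.

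Let $u\in A$. For $x\in I$ the commutator $[L_x,L_u]$ has its image in $I$. By the Leibniz rule $[L_z,L_u]$ has its image in $\mathcal N$. Hence $L_zL_uL_z=-L_z[L_z,L_u]=0$, so $(L_zL_u)^2=0$ and $\tr L_zL_u=0$. Moreover, the map $w\mapsto R(w,z)u$ takes values in $\mathcal N\subset I^\perp$ and vanishes on $I^\perp$, so $\Ric(z,u)=0$. By Lemma \ref{identities} iv) and apolarity,
\[ n\gamma(z,u)=\tr L_{z\bullet u}=\tr L_zL_u-\Ric(z,u)=0 . \]
As $u$ was arbitrary, this contradicts $z\neq0$.
\end{proof}

\begin{theorem}\label{alg_main}
Let $A$ be a central metrised algebra with $R\cdot R=0$. Suppose that $A$ is apolar or that $\Ric$ is non-degenerate on $V$. Then $R$ has constant curvature on $V$, or $A$ is an apolar Jordan algebra.
\end{theorem}

\begin{proof}
We may assume that $\KK=\CC$ and $V\neq0$. Following Cartan, we make $\fg=\fk\oplus V$ a Lie algebra by the commutator on $\fk$ and by
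\[ [B,X]=BX,\qquad [X,Y]=-R(X,Y),\qquad B\in\fk,\ X,Y\in V . \]
This uses $R\cdot R=0$ and the Bianchi identity. Let $\theta$ be the involution which is $1$ on $\fk$ and $-1$ on $V$. The form $\gamma|_V$ extends to a non-degenerate invariant symmetric form on $\fg$ by $\fk\perp V$ and $\langle B,[X,Y]\rangle=\gamma(BX,Y)$. As $\fk$ acts faithfully on $V$, every non-zero $\theta$-stable ideal meets $V$ non-trivially. As $A$ is central, it follows that $\fg$ has trivial center.

Suppose that $\fg$ is not semi-simple. Then it has a minimal non-zero $\theta$-stable ideal $\fj$ which is abelian. Since $\fj$ is not central, $[\fg,\fj]=\fj$, and so $\langle\fj,\fj\rangle=\langle\fg,[\fj,\fj]\rangle=0$. The subspace $I=\fj\cap V$ is thus non-zero and totally isotropic, and it satisfies $\fk I\subset I$ and $R(A,I)A\subset I$.

We claim that $\fk I=I$. The quotient $\fs=\fg/\fj^\perp$ has no proper non-zero $\theta$-stable ideal. It is not abelian, because $\fj$ is not central. Hence it is semi-simple. Denote images in $\fs$ by a bar. If $X\in V$ is orthogonal to $\fk I$, then $[\bar\fk,\bar X]=0$. Therefore $[\bar X,\bar V]\subset\bar\fk$ is orthogonal to $\bar\fk$ for the Killing form of $\fs$, and so it vanishes. Thus $\bar X$ is central, $\bar X=0$, and $X\perp I$. This proves the claim, and we have a contradiction with Lemma \ref{radical}.

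So $\fg$ is semi-simple. A proper non-zero $\theta$-stable ideal and its complementary ideal would split $V$ in the way excluded by Lemma \ref{indec}. Choose a real form of $\fg$ for which $\theta$ is a Cartan involution. Its simple ideals are $\theta$-stable, so it is simple, and Corollary \ref{irred_pair} applies. If $R$ does not have constant curvature, then $R\cdot\Gamma|_V=0$. Since $\fk e=0$ and $\Gamma(e,\cdot,\cdot)=\gamma$, we get $R\cdot\Gamma=0$, and $A$ is a Jordan algebra by Lemma \ref{identities}. The linear form $\tr L_x$ is then $\fk$-invariant, so it vanishes on $\fk A=V$. This is \eqref{apolar}.
\end{proof}

\section{Immersions and their algebras}\label{sec_imm}

We now bring in the Codazzi equation. The results of the first two subsections hold for both real and holomorphic hypersurfaces.

\subsection{Semi-parallel cubic form}

\begin{theorem}\label{semiparallel}
A hypersphere with $R\cdot C=0$ has parallel cubic form.
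\end{theorem}

\begin{proof}
By \eqref{product} and Lemma \ref{identities} ii), the algebra at every point is a Jordan algebra. Fix a point and let $A$ be its algebra, complexified if $\KK=\RR$. The form $\tr L_{x\bullet y}=n\gamma(x,y)$ is non-degenerate, so $A$ is semi-simple. It is therefore the complexification of a Euclidean Jordan algebra $A_0$ \cite[Theorem VIII.5.2]{FK}. Since $S$ is totally symmetric, it suffices to show that $S(x,x,x,x)=0$ for $x\in A_0$. Such an $x$ is a linear combination of orthogonal idempotents $c_1,\dots,c_r$ which are polynomials in $x$ \cite[Theorem III.1.1]{FK}.

Let $z\in A$, and let $t$ be a variable with $t^2=0$. On $\tilde A=A\oplus tA$ consider the $\CC[t]$-bilinear product
\[ u*v=u\bullet v+t(\hat D_zL)_uv . \]
Covariant differentiation of the Jordan identity and of \eqref{apolar} shows that $\tilde A$ is a Jordan algebra with unit $e$ which satisfies \eqref{apolar}, the trace being taken over $\CC[t]$. The form $\gamma(u*v,w)$ is totally symmetric. The complex subalgebra of $\tilde A$ generated by $e$ and $x$ is commutative and associative, and it maps onto $\CC[x]\subset A$ with nilpotent kernel. Hence the $c_i$ lift to orthogonal idempotents $\tilde c_i=c_i+td_i$.

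Multiplication by a Jordan idempotent has the form $P_1+\frac12P_{1/2}$ with projectors $P_1,P_{1/2}$ (the Peirce decomposition), and the trace of a projector over $\CC[t]$ is an integer. By \eqref{apolar}, the quantity $\gamma(\tilde c_i,\tilde c_j)=\delta_{ij}\gamma(\tilde c_i,e)$ therefore has no term in $t$. This means that the matrix $a_{ij}=\gamma(d_i,c_j)$ is skew-symmetric. Pairing the coefficient of $t$ in $\tilde c_i*\tilde c_j=\delta_{ij}\tilde c_i$ with $c_k$ gives
\[ S(z,c_i,c_j,c_k)=\delta_{ij}a_{ik}-\delta_{jk}a_{ik}-\delta_{ik}a_{jk}. \]
Hence, for every $z$ and with different letters denoting different indices,
\begin{gather*}
S(z,c_i,c_j,c_k)=0,\qquad S(z,c_i,c_i,c_i)=0,\\
S(z,c_i,c_i,c_j)=-S(z,c_j,c_j,c_i).
\end{gather*}
Putting $z=c_j$ in the last relation and using the total symmetry of $S$, we also get $S(c_i,c_i,c_j,c_j)=0$. So $S$ vanishes on the span of the $c_i$.
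\end{proof}

\subsection{Semi-symmetric metric}

In the real case the next lemma follows from the classifications in \cite{VLS,Vr}. We give a short direct proof, which covers the holomorphic case too.

\begin{lemma}\label{const}
Let $M$ be a hypersphere of constant curvature, $m\ge2$. Then $M$ has parallel cubic form, or $[K_X,K_Y]=0$ for all $X,Y$. The second condition is equivalent to the vanishing of the Pick invariant.
\end{lemma}

\begin{proof}
By \eqref{gauss}, $[K_X,K_Y]=a\,X\wedge Y$ with a constant $a$. We use an orthonormal basis of the complexified tangent space and sum over repeated indices. The relation says that
\begin{equation}\label{KK}
K_{ijp}K_{pkl}-a\,\delta_{ij}\delta_{kl}\quad\text{is symmetric in }i,j,k,l .
\end{equation}
Taking traces we get $K_{ijp}K_{ijq}=-(m-1)a\,\delta_{pq}$, which proves the last assertion. It also shows that $\tr((\hat\nabla_XK)_YK_Z)$ is skew-symmetric in $Y,Z$. Being symmetric in $X,Y$, this expression vanishes.

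Fix $X$ and put $T=\hat\nabla_XK$. Then $T$ is symmetric and trace-free, and $T_{ijp}K_{ijq}=0$. Differentiation of \eqref{KK} gives
\[ T_{ijp}K_{pkl}+K_{ijp}T_{pkl}=T_{ikp}K_{pjl}+K_{ikp}T_{pjl}. \]
Contract this with $K_{klq}$. The left-hand side becomes $-(m-1)aT_{ijq}$. By \eqref{KK} the first term on the right becomes
\[ T_{ikp}\bigl(K_{pkl}K_{ljq}+a\,\delta_{pj}\delta_{kq}-a\,\delta_{pk}\delta_{jq}\bigr)=aT_{ijq}, \]
and the second term is obtained from it by exchanging $i$ and $j$. Hence $(m+1)aT=0$.
\end{proof}

The \emph{nullity} of $M$ at a point is the dimension of $\{X\in V\mid R(X,\cdot)=0\}$. It equals $\dim Z(A)-1$.

\begin{theorem}\label{no_nullity}
Let $M$ be a centro-affine hypersurface of dimension $m\ge3$ with $R\cdot R=0$. Suppose that its Ricci tensor is everywhere non-degenerate, or that $M$ is a hypersphere whose nullity is everywhere zero. Then $M$ has constant curvature, or $M$ is a hypersphere with parallel cubic form.
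\end{theorem}

\begin{proof}
In both cases the algebra at every point is central. Let $U$ be the open set of points at which $R$ does not have constant curvature. If $U$ is empty, Schur's lemma applies. Otherwise, by Theorem \ref{alg_main}, Lemma \ref{identities} ii) and Theorem \ref{semiparallel}, each component of $U$ is a hypersphere with parallel cubic form. In particular $\hat\nabla R=0$ on $U$. A path starting in $U$ cannot leave $U$, because at its first exit point $R$ would be the parallel transport of its initial value. So $U=M$.
\end{proof}

\subsection{Special holonomy}\label{subs_hol}

In this subsection $h$ is real and definite, and $\Hol$ is its restricted holonomy group. For use in Section \ref{sec_other} we treat Hessian metrics $h$ at the same time. For them $K$ is the difference between the flat connection and $\hat\nabla$, and the metrised algebra is $A=V=T_pM$ with the product $K$. In both cases $K$ satisfies the Codazzi equation and
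\begin{equation}\label{gauss_eps}
R(X,Y)=-\epsilon\,X\wedge Y-[K_X,K_Y],
\end{equation}
where $\epsilon=1$ in the centro-affine case and $\epsilon=0$ in the Hessian case.

\begin{lemma}\label{special}
$\Hol$ is none of the groups $SU(k)$, $Sp(k)$, $Sp(k)Sp(1)$ with $k\ge2$, $G_2$, $Spin(7)$, acting in dimension $2k$, $4k$, $4k$, $7$, $8$, respectively.
\end{lemma}

\begin{proof}
For $SU(k)$, $Sp(k)$, $G_2$ and $Spin(7)$ there is an $(m-4)$-form $\Psi$ such that $\alpha\wedge\alpha\wedge\Psi=|\alpha|^2\,\mathrm{vol}$ for all $2$-forms $\alpha$ in the holonomy algebra. Up to a constant it is a power of the K\"ahler form, the invariant $3$-form, or the invariant $4$-form. In an orthonormal frame the entries $R_{ab}$ of the curvature matrix are such $2$-forms, and $\sum R_{ab}\wedge R_{ab}=0$ by Lemma \ref{identities} iii). Hence $R=0$, a contradiction.

Let $\Hol=Sp(k)Sp(1)$. Write $V\otimes\CC=E\otimes H$, where $E,H$ have dimensions $2k,2$ and carry symplectic forms $\omega_E,\omega_H$. The scalar curvature is a non-zero constant. In the decomposition $\Lambda^2=S^2E\oplus S^2H\oplus(\Lambda^2_0E\otimes S^2H)$, the curvature operator is a non-zero multiple of the identity on the second summand and zero on the third \cite[Chapter 14]{Besse}. Thus for $0\neq\eta\in H$
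\[ R(a\otimes\eta,b\otimes\eta)=\lambda\,\omega_E(a,b)N_\eta,\qquad N_\eta=\mathrm{id}_E\otimes\omega_H(\eta,\cdot)\eta, \]
with $\lambda\ne0$. Applied to three vectors in $E\otimes\eta$, \eqref{cyclic} says that $\omega_E\wedge\psi=0$ for each of the $1$-forms $\psi(a)=(N_\eta\cdot C)(a\otimes\eta,u,v)$. Since $\dim E\ge4$, we get $\psi=0$. So $N_\eta\cdot C$ vanishes whenever one of its arguments lies in the image $E\otimes\eta$ of $N_\eta$. Consequently $N_\eta\cdot(N_\eta\cdot C)=0$, and $N_\eta\cdot C$ has weight $\pm3$ for a Cartan subalgebra of $\mathfrak{sl}(H)$ preserving $\CC\eta$.

The space of cubic forms is a sum of irreducible $\mathfrak{sl}(H)$-modules of dimensions $2$ and $4$. The forms annihilated by the square of every $N_\eta$ make up a submodule. It contains $C$, and it has no summand of dimension $4$, hence no weight $\pm3$. Therefore $N_\eta\cdot C=0$ for all $\eta$. The $N_\eta$ span $\mathfrak{sl}(H)$ and there are no trivial summands, so $C=0$. By \eqref{gauss_eps} the curvature is constant, a contradiction.
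\end{proof}

\begin{lemma}\label{kaehler}
Suppose that $m=2k\ge4$, $\Hol=U(k)$, and $\tr K_X=0$ for all $X$. Then $\epsilon=0$, and each $K_X$ anti-commutes with the parallel complex structure.
\end{lemma}

\begin{proof}
We work locally. View $K$ as a $1$-form with values in the self-adjoint endomorphisms, and write $K=\kappa+\bar\kappa$ with $\kappa$ a form of type $(1,0)$. Let $d$ be the exterior covariant derivative. The Codazzi equation $dK=0$ shows that $\sigma=d\kappa=-d\bar\kappa$ is a purely imaginary form of type $(1,1)$. Since $R$ has type $(1,1)$, the form $d\sigma=[R\wedge\kappa]=-[R\wedge\bar\kappa]$ has both type $(2,1)$ and type $(1,2)$. Hence $d\sigma=0$.

By \eqref{gauss_eps} we have $\tr K_XK_Y=\Ric(X,Y)+\epsilon(m-1)h(X,Y)$. So $\tr(\kappa\wedge\bar\kappa)$ is a combination of the Ricci form and the K\"ahler form $\Omega$ with constant coefficients, and it is closed. The $(2,1)$-part of its differential is $\tr(\kappa\wedge\sigma)$, which therefore vanishes. Differentiating once more we get $\tr(\sigma\wedge\sigma)=0$.

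In an orthonormal frame this reads $\sum\sigma_{ab}\wedge\sigma_{ab}=0$. The real $(1,1)$-forms $i\sigma_{ab}$ are primitive, because $\hat\nabla C$ is totally symmetric and trace-free. On such forms $\alpha\mapsto\alpha\wedge\alpha\wedge\Omega^{k-2}$ is definite. Hence $\sigma=0$.

By total symmetry, $\hat\nabla C$ thus vanishes as soon as two of its four arguments have opposite types. So the component of $C$ of type $(2,1)+(1,2)$ is parallel. It has odd degree and $-\mathrm{id}\in\Hol$, so it is zero. This means that $K_X$ anti-commutes with the complex structure. For $X,Y$ of type $(1,0)$ we then have $K_XK_Y=0$ and $R(X,Y)=0$. Choosing $X,Y$ independent, we get $\epsilon=0$ from \eqref{gauss_eps}.
\end{proof}

\section{Classification}\label{sec_class}

\subsection{Decomposition}

We show that the nullity of the metric of a hypersphere is entirely accounted for by the two constructions of Section \ref{sec_desc}. No parallelism is assumed.

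\begin{theorem}\label{decomp}
Let $M$ be a hypersphere of constant nullity $\nu$. Then $M$ is locally a Calabi product of $r$ real hyperspheres of nullity zero and $s$ circular extensions of holomorphic hyperspheres of nullity zero, where $r+2s=\nu+1$.
\end{theorem}

\begin{proof}
We work on the domain of a potential $F$ and complexify the algebras $A$. For $z\in Z(A)$ we have
\[ L_{z\bullet x}y=L_yL_zx=L_zL_yx=L_zL_xy,\qquad x,y\in A . \]
Hence $Z(A)$ is an associative subalgebra. If $z\in Z(A)$ is nilpotent, then so is $L_zL_x$ for every $x$, and $n\gamma(z,x)=\tr L_zL_x=0$ gives $z=0$. Thus $Z(A)\cong\CC^{\nu+1}$. The centers form a smooth bundle, and locally their primitive idempotents are smooth sections.

Let $c$ be one of these sections. Then $P=L_c$ is a self-adjoint projector commuting with all $L_x$. Its image $A'$ and its kernel $A''$ are orthogonal ideals, and $Z(A')=\CC c$. Moreover,
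\begin{equation}\label{length}
\gamma(c,c)=\gamma(Pe,e)=\tfrac1n\dim A'
\end{equation}
is a non-zero constant. We claim that $P$ is $\hat D$-parallel.

The operators $Q_z=\hat D_zP$ are self-adjoint and map $A'$ to $A''$ and $A''$ to $A'$. Differentiating $[P,L_x]=0$ and using \eqref{structure}, we find
\begin{equation}\label{QL}
[Q_z,L_x]=[Q_x,L_z].
\end{equation}
With $x=c$ this gives
\begin{equation}\label{Qz}
Q_zy=Q_c(z\bullet y)-z\bullet Q_cy,\qquad y\in A',\ z\in A .
\end{equation}
For $z\in A''$, differentiation of \eqref{length} now yields
\[ 0=\gamma(Q_ze,e)=2\gamma(Q_zc,e-c)=-2\gamma(z\bullet Q_cc,e-c)=-2\gamma(Q_cc,z). \]
Hence $Q_cc=0$. For $x,y,z\in A'$, \eqref{Qz} gives $[Q_z,L_x]y=Q_c(z\bullet(x\bullet y))$, and then \eqref{QL} gives $Q_cR(x,z)y=0$. By \eqref{center}, applied to $A'$, these vectors $R(x,z)y$ span $A'\cap c^\perp$. So $Q_c$ vanishes on $A'$. By \eqref{Qz} every $Q_z$ vanishes on $A'$, and by self-adjointness also on $A''$. This proves the claim.

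It follows that $D_zP=\hat D_zP+[L_z,P]=0$, so $P$ is a constant projector on $\CC^n$. Among the $\nu+1$ projectors, let $r$ be real and let the others form $s$ conjugate pairs. The real projectors and the sums $P+\bar P$ over the pairs define a decomposition $\RR^n=\bigoplus W_i$ for which $F''$ is block-diagonal. Put $n_i=\dim W_i$. Near a given point of $M$ we can write $F=\sum\frac{n_i}nF_i(x_i)$, with all $F_i$ vanishing at that point. By \eqref{length} each $F_i$ is a potential on $W_i$. Its algebra is the corresponding ideal, with the form $\frac n{n_i}\gamma$, and it is apolar. For a real projector it is central.

For a conjugate pair, $J=i(P-\bar P)$ is a constant complex structure on $W_i$ which is self-adjoint for $F_i''$. So $F_i$ is pluriharmonic, and $F_i=\operatorname{Re}G$ with $G$ holomorphic and zero at the given point. By \eqref{length} we have $F'(Je)=i\gamma(e,c-\bar c)=0$, so $G$ is a holomorphic potential. Its algebra is isomorphic to $A'$, hence central and apolar.
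\end{proof}

\subsection{Final classification}

We distinguish three types of hyperspheres.
\begin{itemize}
\item[(a)] The level surfaces of $\omega$ in the simple real Jordan algebras, as in Theorem \ref{hil}.
\item[(b)] Real hyperspheres of dimension at least $2$ with constant curvature and vanishing Pick invariant, and circular extensions of holomorphic hyperspheres with these properties.
\item[(c)] Real hyperspheres of dimension $2$, and circular extensions of holomorphic hyperspheres of complex dimension $2$.
\end{itemize}

\begin{theorem}\label{main}
Let $M$ be a proper affine hypersphere of arbitrary dimension and signature, centered at the origin.
\begin{itemize}
\item[i)] $R\cdot C=0$ if and only if near every point $M$ is a Calabi product of factors of type (a).
\item[ii)] $\hat\nabla R=0$ if and only if near every point $M$ is a Calabi product of factors of types (a) and (b).
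\item[iii)] $R\cdot R=0$ if and only if near every point of an open dense subset $M$ is a Calabi product of factors of types (a), (b) and (c).
\end{itemize}
\end{theorem}

\begin{proof}
Part i) follows from Theorems \ref{semiparallel} and \ref{hil}. Factors of types (a) and (b) are locally symmetric, and every two-dimensional metric is semi-symmetric. Since $R\cdot R=0$ is a closed condition, this gives sufficiency in ii) and iii).

Conversely, let $R\cdot R=0$. The nullity is upper semi-continuous, hence locally constant on an open dense set. There we apply Theorem \ref{decomp}. Let $\Sigma$ be one of the resulting real or holomorphic hyperspheres of nullity zero. If $\Sigma$ has parallel cubic form, in particular if it is a point, then the corresponding factor has a semi-simple Jordan algebra whose center is a field. This algebra is simple, and the factor is of type (a). The case $\dim\Sigma=1$ cannot occur, and $\dim\Sigma=2$ gives type (c). If $\dim\Sigma\ge3$, then Theorem \ref{no_nullity} and Lemma \ref{const} give type (a) or (b). This proves iii).

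If $\hat\nabla R=0$, then the nullity is constant on all of $M$. A two-dimensional $\Sigma$ now has constant curvature, so Lemma \ref{const} applies to it too. This proves ii).
\end{proof}

Suppose now that $h$ is definite and $m\ge2$. Then all factors in Theorem \ref{decomp} are real and have definite metric. Indeed, the form $\gamma$ of a circular extension has neutral signature, so the assertion is clear if $\gamma$ is positive definite. If $h$ is negative definite, then $\gamma$ has only one positive direction, while each factor contributes at least one. So there is a single factor, and it is real because $n\ge3$. A definite hypersphere with vanishing Pick invariant has $C=0$. We obtain the following result.

\begin{corollary}\label{convex}
For a locally strongly convex proper affine hypersphere of dimension $m\geq2$, the conditions $\hat\nabla R=0$, $R\cdot C=0$ and $\hat\nabla C=0$ are equivalent. \qed
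\end{corollary}

\subsection{Holonomy groups}

By a \emph{standard hypersphere} we mean a linear image of the hypersurface $\{\det=1\}$ in the cone of positive definite Hermitian $k\times k$ matrices over $\RR$, $\CC$ or $\mathbb H$ with $k\ge3$, or over $\mathbb O$ with $k=3$. These hyperspheres are the symmetric spaces
\[ SL(k,\RR)/SO(k),\quad SL(k,\CC)/SU(k),\quad SU^*(2k)/Sp(k),\quad E_{6(-26)}/F_4 . \]
By \cite{HLV11}, a locally strongly convex hypersphere with parallel cubic form is locally a quadric, a Calabi product of at least two factors, or a standard hypersphere.

\begin{theorem}\label{berger}
Let $M$ be a locally strongly convex centro-affine hypersurface of dimension $m\ge2$ whose restricted holonomy group $\Hol$ is irreducible. Then one of the following holds:
\begin{itemize}
\item[i)] $\Hol=SO(m)$;
\item[ii)] $\Hol=U(m/2)$ with $m\ge4$, and $M$ is not a hypersphere centered at the origin;
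\item[iii)] $M$ is locally a standard hypersphere.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $m\geq3$. By Berger's theorem \cite[Chapter 10]{Besse}, either $M$ is locally symmetric, or $\Hol$ is $SO(m)$, $U(m/2)$ or one of the groups excluded by Lemma \ref{special}. If $\Hol=U(m/2)$, then Lemma \ref{kaehler} gives ii).

If $M$ is locally symmetric, then it is Einstein with non-zero scalar curvature, and Theorem \ref{no_nullity} applies. Constant curvature gives i). Otherwise $M$ is a hypersphere with parallel cubic form which is not a quadric. A Calabi product of at least two factors has reducible holonomy, so iii) holds.
\end{proof}

Quadrics realize case i). Case ii) is realized in every even dimension $m\geq4$ in the next subsection. For hyperspheres we can also treat reducible metrics.

\begin{theorem}\label{berger_sphere}
A locally strongly convex proper affine hypersphere of dimension $m\ge2$ is locally a Calabi product of $r\ge1$ factors $M_i$, each of which is a point, a standard hypersphere, or a hypersphere of dimension $m_i\ge2$ with restricted holonomy group $SO(m_i)$. The local de Rham decomposition of its metric is $\RR^{r-1}\times M_1\times\dots\times M_r$, up to scaling of the factors. In particular, its restricted holonomy group is reducible if and only if $r\ge2$.
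\end{theorem}

\begin{proof}
The hypersphere is real analytic, because it is locally the graph of a solution of an analytic elliptic equation. Hence the nullity takes its minimal value on an open dense set. Apply Theorem \ref{decomp} near a point of this set. As noted above, all factors are real. Let $P_1,\dots,P_r$ be the constant projectors from the proof of that theorem. The identities
\[ F''(P_iu,P_jv)=0\quad(i\ne j),\qquad F'(P_ie)=n_i/n \]
persist under analytic continuation. So the hypersphere is a Calabi product of $r$ factors near each of its points. Its nullity is $r-1$ on a dense set, so each factor has points of nullity zero. A factor of positive dimension therefore has dimension at least $2$, and it has irreducible restricted holonomy by Lemma \ref{indec}. It remains to apply Theorem \ref{berger} and the description of the metric of a Calabi product in Section \ref{sec_desc}.
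\end{proof}

\subsection{Examples}

Let $\phi>0$ be a function with non-degenerate Hessian which is homogeneous of degree $2$, and put $r=\sqrt{2\phi}$. The hypersurface $M_\phi=\{r=1\}$ has the potential $F=\log r$. If $h_\phi$ is its metric, then differentiation of $\phi=\frac12\exp(2F)$ gives
\begin{equation}\label{cone}
\phi''=dr^2-r^2h_\phi .
\end{equation}

\subsubsection{Factors of type (b)}

Non-quadratic hyperspheres of type (b) are well known, see for example \cite{KV}. Here is a simple family. Let
\[ \phi=x_1y_1+x_2y_2+\psi(x_1,x_2)+\tfrac12\textstyle\sum_j\pm z_j^2, \]
where $\psi$ is any function which is homogeneous of degree $2$, and the sum may be empty. As $\det\phi''$ is constant, $\det F''$ is a constant multiple of $\exp(-2nF)$. This is the integrated form of \eqref{apolar}, so $M_\phi$ is a hypersphere. The difference tensor of the Hessian metric $\phi''$ takes values in the span of $\partial_{y_1},\partial_{y_2}$, and it vanishes if one argument lies in this span. Hence $\phi''$ is flat. By \eqref{cone} the metric $h_\phi$ has curvature $R(X,Y)=-X\wedge Y$, so $M_\phi$ is of type (b).

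If $\psi$ is not a quadratic form, then $C\ne0$. In this case $C$ is not parallel, because no non-zero cubic form is annihilated by all $X\wedge Y$. Thus Corollary \ref{convex} fails in every indefinite signature with $m\ge3$, and the factors of type (b) depend on arbitrary functions.

\subsubsection{Hypersurfaces which are not hyperspheres}

Let now $\phi$ be defined on an open cone in $\RR^m$, with $\phi''$ positive definite, and consider the immersion
\[ f(x)=\exp(-r)\,(x,1+r)\in\RR^{m+1}. \]
Write $x=rp$ with $p\in M_\phi$. Then
\[ f_{rr}=-2f_r-f,\qquad (r\exp(-r)\,p,0)=r^2f+r(1+r)f_r , \]
and the mixed second derivatives in $r$ and $p$ are tangent. So $f$ is centro-affine, with metric $-dr^2+r^2h_\phi=-\phi''$.

For $\phi=\frac12|x|^2$ and $m\geq2$ this metric is flat, so $R\cdot C=0$ and $\hat\nabla R=0$. If $C$ were parallel, it would be constant in the coordinates $x$ and invariant under rotations, hence zero, contrary to \eqref{gauss}. So Theorem \ref{semiparallel} and Corollary \ref{convex} do not extend to all centro-affine hypersurfaces.

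To realize the group $U(k)$, $k\geq2$, we use conic special K\"ahler metrics, whose relation to affine geometry was studied in \cite{BC03}. Near $z=(1,0,\dots,0)\in\CC^k$ let
\[ \mathcal F=\frac i2\sum_{j=1}^kz_j^2+\frac1{z_1}\sum_{j=2}^kz_j^3,\qquad g=\sum\operatorname{Im}\mathcal F_{ab}\,dz_a\,d\bar z_b , \]
where subscripts of $\mathcal F$ denote derivatives. The K\"ahler metric $g$ is a Hessian metric in the real coordinates $x=(\operatorname{Re}z_a,\operatorname{Re}\mathcal F_a)$, and its curvature tensor is a non-zero constant times $g^{p\bar q}\mathcal F_{acp}\overline{\mathcal F_{bdq}}$ \cite[Section 1]{Freed}. Its coefficients in the coordinates $x$ are homogeneous of degree $0$, so $g=\phi''$ for $\phi=\frac12g(x,x)$. Thus $-g$ is a centro-affine metric.

By the curvature formula, its nullity at the base point is $2$, and hence it is at most $2$ nearby. The Euler field $\xi=r\partial_r$ satisfies $\hat\nabla\xi=\mathrm{id}$ by \eqref{cone}. If $\Hol$ were reducible, $g$ would locally be a product of two K\"ahler metrics. The two components of $\xi$ would have non-zero parallel covariant derivatives. They would therefore be annihilated by $R$ and be non-zero on an open dense set. Together with their images under the complex structure they would give nullity at least $4$ on this set, a contradiction. So $\Hol\subset U(k)$ is irreducible. Standard hyperspheres have nullity zero, and Theorem \ref{berger} gives $\Hol=U(k)$.

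\section{Other classes of hypersurfaces}\label{sec_other}

The graph of a function with positive definite Hessian, equipped with a constant transversal field, has this Hessian as its affine metric. This is the case $\epsilon=0$ of Subsection \ref{subs_hol}. Improper affine hyperspheres are the graph immersions with $\tr K_X=0$. The problem of recognizing Hessian metrics intrinsically is discussed in \cite{AA}, and our method gives a holonomy obstruction.

\begin{lemma}\label{euclid}
If at some point of a convex graph immersion $R\cdot C=0$ and $\tr K_X=0$ for all $X$, then $K=0$ at this point.
\end{lemma}

\begin{proof}
By Lemma \ref{identities} ii), $K$ is a Jordan product. If $K\ne0$, then a maximizer $u$ of $h(K_uu,u)$ on the unit sphere satisfies $K_uu=\lambda u$ with $\lambda>0$. So $c=u/\lambda$ is an idempotent. The eigenvalues of $K_c$ lie in $\{0,\frac12,1\}$ and include $1$, which contradicts $\tr K_c=0$.
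\end{proof}

\begin{theorem}
If a Riemannian Hessian metric of dimension $m\ge2$ has irreducible restricted holonomy group, then this group is $SO(m)$ or $U(m/2)$. If in addition the metric is locally symmetric, then it has constant curvature.
\end{theorem}

\begin{proof}
By Berger's theorem and Lemma \ref{special} it suffices to prove the second assertion. Dual symmetric spaces have isomorphic complexified curvature tensors, so Corollary \ref{irred_pair} applies with $V=A$. If the curvature is not constant, then $R\cdot C=0$. The $\fk$-invariant form $\tr K_X$ vanishes on $\fk A=A$. By Lemma \ref{euclid} the metric is flat, a contradiction.
\end{proof}

Lemma \ref{kaehler} shows that on a convex improper hypersphere with holonomy $U(k)$, $k\ge2$, the flat connection $\nabla=\hat\nabla+K$ preserves the K\"ahler form, and that $(\nabla_XJ)Y=-2JK_XY$ is symmetric in $X,Y$. Such a hypersphere is therefore locally special K\"ahler. This is a converse to the realization of special K\"ahler manifolds as improper hyperspheres in \cite{BC01}. Finally, Corollary \ref{convex} extends to the improper case.

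\begin{corollary}\label{improper}
A locally strongly convex improper affine hypersphere with $R\cdot C=0$ or $\hat\nabla R=0$ is an open part of a paraboloid.
\end{corollary}

\begin{proof}
We must show that $K=0$. If $R\cdot C=0$, this is Lemma \ref{euclid}. The other case is classical. The scalar curvature $|K|^2$ is constant, and Calabi's identity $\frac12\Delta|K|^2=|\hat\nabla K|^2+|R|^2+|\Ric|^2$ \cite{Calabi} gives $R=0$, hence $K=0$.
\end{proof}

\end{document}
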